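\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Conjugacy after forbidding one word]{A Short Proof of Conjugacy for Shifts Obtained by Forbidding a Word with Trivial Self-Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandgotia, Marcus, Richey and Wu (\emph{Discrete Contin. Dyn. Syst., 48, 2026, 538--576}) proved that, apart from four exceptional binary words of each length, any two words of equal length with trivial self-overlap define conjugate shifts of finite type when forbidden. They obtained the conjugacy from a chain of boundedly many swaps. We give a short proof of this theorem. For binary words, one observation about two run lengths replaces the case analysis and gives the same bound on the chain. For larger alphabets, a direct construction lowers the bound from $11$ to $4$. The binary argument also covers words forbidden from the golden mean shift. Finally, we record a sign-free proof of the same authors' counting theorem for multi-dimensional patterns.
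\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Let $w$ be a word of length $k$ over $[q]=\{0,\ldots,q-1\}$, and let $X_{\{w\}}\subset[q]^{\Z}$ consist of the sequences in which $w$ never occurs. Guibas and Odlyzko~\cite{GO81} showed that the number of words of each length avoiding $w$ depends only on $q$ and the lengths of the self-overlaps of $w$. By work of Lind~\cite{Lin89}, the same is true of the numbers of periodic points of $X_{\{w\}}$. It is much less clear when two of these shifts are \emph{conjugate}, that is, related by a bijective sliding block code. We refer to~\cite{LM21} for the standard notions of symbolic dynamics.

Chandgotia, Marcus, Richey and Wu~\cite{CMRW26} settled this for words with trivial self-overlap. If two such words do not overlap each other, then exchanging their occurrences is a conjugacy. The main conjugacy theorem of~\cite{CMRW26} joins any two such words of length $k$ by a chain, each step of which is an exchange of this kind or a permutation of the alphabet. For $q=2$, four words must be left out and the chain has at most $6$ terms \cite[Theorem 4.3]{CMRW26}. For $q\geq3$, nothing is left out and it has at most $11$ terms \cite[Theorem 4.9]{CMRW26}. There is also a version inside the golden mean shift \cite[Theorem 4.14]{CMRW26}. (Statement numbers refer to the arXiv version of September 2024.) Our purpose is to prove these three statements more simply, with the same or better bounds.

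The binary proof in~\cite{CMRW26}, which is the only one we know of, starts from the fixed word $1^{\lfloor k/2\rfloor}0^{\lceil k/2\rceil}$. The words that overlap it are sorted into two families, and five auxiliary statements lead to an argument with four cases. Larger alphabets are reduced to the binary case through three more cases, with short words handled separately. The golden mean version needs new families, and its proof is sketched for even $k$.

In Section~\ref{section:conjugacy} we avoid this classification. Whether a word overlaps $1^a0^b$ is governed by just two numbers, the lengths of its last run of $1$s and its first run of $0$s (Lemma~\ref{runs}). Choosing $a$ and $b$ to exceed them supplies every exchange in the binary chain, and after a substitution, every exchange in the golden mean chain. For $q\geq 3$ we do not need the binary case at all, and four terms suffice.

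Another principal result of~\cite{CMRW26} says that mutually replaceable patterns in $\Z^d$ are avoided equally often. Its proof, by inclusion-exclusion, is already brief. In Section~\ref{section:higherd} we give a version without the alternating sum. The saving there is slight, and the replacement map is theirs.

Several of our ingredients come from earlier work. Exchanging non-overlapping words is the marker method, which goes back to Hedlund~\cite{Hed69}. Preventing overlaps by means of a long run is the idea behind the codes of Gilbert and Levenshtein; see~\cite{Bla15}. The plan of using a chain and the intermediate words $1^a0^b$, $1010^{k-3}$, together with their golden mean analogues, are from~\cite{CMRW26}. In the proof of Theorem 4.9 there, $a$ is taken to be one more than the longest run of $1$s for words containing a third letter, and $c^{k-1}0$ is used for short words that omit the letter $c$. What we add is that suitable forms of these two devices apply to all the words in question, so that the rest of the argument can be dropped. For replacement bijections on finite words, see Carrigan, Hollars and Rowland~\cite{CHR24} and Naimi~\cite{Nai26}; for an application to letter frequencies, see B\'ona, Maga and Richey~\cite{BMR26}. Our proofs do not rely on any of the cited results.

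\section{Earlier results on swaps}\label{section:earlier}

Prefixes and suffixes are always nonempty and may be the whole word. A word has \emph{trivial self-overlap} if no proper suffix of it is also a prefix. Such a word, if its length is at least $2$, has different first and last letters. We write $u\perp v$ if no suffix of either word is a prefix of the other. For words of equal length, this is the condition $\mathrm{overlap}(u,v)=\mathrm{overlap}(v,u)=\emptyset$ of~\cite{CMRW26}. A \emph{run} is a maximal block of equal consecutive letters.

The next proposition is \cite[Propositions 4.1 and 4.13]{CMRW26}. We include the marker argument to keep the paper self-contained.

\begin{pr}\label{swap}
Suppose that $u,v\in[q]^k$ have trivial self-overlap and $u\perp v$. Then exchanging all occurrences of $u$ and $v$ defines a conjugacy $\phi$ of $[q]^{\Z}$ with itself which maps $X_{\{u\}}$ onto $X_{\{v\}}$. If in addition $u_1=v_1$, $u_k=v_k$, and neither word contains $11$, then $\phi$ maps $X_{\{11\}}\cap X_{\{u\}}$ onto $X_{\{11\}}\cap X_{\{v\}}$.
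\end{pr}

\begin{proof}
Call an interval \emph{marked} in $x$ if $x$ reads $u$ or $v$ on it. By hypothesis, distinct marked intervals of any point are disjoint, so $\phi$ is a well-defined sliding block code. The intervals marked in $x$ remain marked in $\phi(x)$. Any other interval marked in $\phi(x)$ would be disjoint from these, hence unchanged by $\phi$, hence already marked in $x$. So $x$ and $\phi(x)$ have the same marked intervals, with $u$ and $v$ exchanged on each. Therefore $\phi^2$ is the identity, and $\phi(x)$ avoids $v$ exactly when $x$ avoids $u$.

Under the additional hypotheses, $\phi$ changes no endpoint of a marked interval. Two adjacent letters of $\phi(x)$ thus either lie in one copy of $u$ or $v$, or are both unchanged. So the involution $\phi$ preserves $X_{\{11\}}$.
\end{proof}

A permutation $\pi$ of $[q]$ also gives a conjugacy, from $X_{\{u\}}$ to $X_{\{\pi(u)\}}$. Following~\cite{CMRW26}, we refer to maps of both kinds as \emph{swap conjugacies}.

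\begin{de}
A \emph{chain} is a sequence of words of equal length, all with trivial self-overlap, in which any two consecutive words satisfy $\perp$ or differ by a permutation of the alphabet.
\end{de}

If a chain joins $u$ to $v$, then composing its swap conjugacies gives a conjugacy from $X_{\{u\}}$ to $X_{\{v\}}$. It remains to find chains.

\section{Conjugacy after forbidding one word}\label{section:conjugacy}

\subsection{Forbidding a word from the full shift}

We begin with $q=2$. Let $\C(k)$ be the set of binary words of length $k$ with trivial self-overlap, other than
\[
10^{k-1},\qquad 1^{k-1}0,\qquad 01^{k-1},\qquad 0^{k-1}1 .
\]
These four are omitted in~\cite{CMRW26} because they define reducible shifts. Let $\C_1(k)$ consist of the words in $\C(k)$ that begin with $1$. All of them end with $0$.

\begin{thm}\label{binary}
Any two words $u,v\in\C(k)$ are joined by a chain of at most $6$ words of $\C(k)$. In particular, $X_{\{u\}}$ and $X_{\{v\}}$ are conjugate.
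\end{thm}

The proof needs one lemma. For a binary word $w$ that begins with $1$ and ends with $0$, let $r(w)$ be the length of its last run of $1$s, and let $m(w)$ be the length of its first run of $0$s.

\begin{lem}\label{runs}
If $a>r(w)$ and $b>m(w)$, then $w\perp 1^a0^b$.
\end{lem}

\begin{proof}
A suffix of $w$ ends with $0$. If it is a prefix of $1^a0^b$, it equals $1^a0^i$ for some $i\geq1$, and so $r(w)\geq a$. A prefix of $w$ begins with $1$. If it is a suffix of $1^a0^b$, it equals $1^i0^b$ for some $i\geq1$, and so $m(w)\geq b$.
\end{proof}

Call $1^a0^b$ a \emph{step word} if $a,b\geq2$. Step words have trivial self-overlap, and they are exactly the words of $\C_1(k)$ with two runs. All other words of $\C_1(k)$ have at least four runs.

\begin{proof}[Proof of Theorem~\ref{binary}]
Flipping all bits preserves $\C(k)$ and the relation $\perp$. At the cost of at most one step, we may therefore assume that $u$ and $v$ begin with the same letter, and by symmetry that this letter is $1$. We must then join them by at most five words. For $k\leq 4$ the only possibility is $u=v=1100$, so let $k\geq5$.

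Put $z=1010^{k-3}$. Its only proper suffix beginning with $1$ begins with $100$, so $z\in\C_1(k)$. Since $r(z)=m(z)=1$, Lemma~\ref{runs} gives $z\perp p$ for every step word $p$.

If $w\in\C_1(k)$ is not a step word, then its first run, its first run of $0$s, its last run of $1$s and its last run are four different runs. Hence $r(w)+m(w)\leq k-2$. By Lemma~\ref{runs},
\[
w\ \perp\ p(w):=1^{r(w)+1}\,0^{k-r(w)-1},
\]
and $p(w)$ is a step word of length $k$. The required chain is
\[
u\ \perp\ p(u)\ \perp\ z\ \perp\ p(v)\ \perp\ v,
\]
where $p(u)$ is omitted if $u$ is itself a step word, and likewise for $v$.
\end{proof}

\begin{exmp}
For $u=11000010$ and $v=10111100$ we have $r(u)=1$ and $r(v)=4$, and the chain is
\[
11000010,\quad 11000000,\quad 10100000,\quad 11111000,\quad 10111100 .
\]
\end{exmp}

With a third letter available, the chain is shorter and there are no exceptional words.

\begin{thm}\label{larger}
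Let $q\geq3$. Any two words $u,v\in[q]^k$ with trivial self-overlap are joined by a chain of at most $4$ words. In particular, $X_{\{u\}}$ and $X_{\{v\}}$ are conjugate.
\end{thm}

\begin{proof}
For $k=1$ a permutation suffices, so let $k\geq2$. Then $u_1\neq u_k$. Choose a letter $c\notin\{u_1,u_k\}$ and put $u'=c^{k-1}u_k$, which has trivial self-overlap. No suffix of $u'$ is a prefix of $u$, because $u_1$ does not occur in $u'$. No suffix of $u$ is a prefix of $u'$, because the only prefix of $u'$ ending with $u_k$ is $u'$ itself, and $u'\ne u$. Thus $u\perp u'$.

Construct $v'$ from $v$ in the same way. The words $u'$ and $v'$ differ by a permutation of the alphabet, so $u,u',v',v$ is a chain.
\end{proof}

\subsection{Forbidding a word from the golden mean shift}

Now let $q=2$ and take $X_{\{11\}}$ as the ambient shift. Let $\G_1(k)$ be the set of words of length $k$ that avoid $11$, have trivial self-overlap, begin with $1$, end with $0$, and are neither $10^{k-1}$ nor of the form $(10)^a0$. Let $\G_2(k)$ be the set of their reversals. These are the two classes considered in \cite[Theorem 4.14]{CMRW26}.

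\begin{thm}\label{golden}
Let $i\in\{1,2\}$. Any two words $u,v\in\G_i(k)$ are joined by a chain of at most $5$ words of $\G_i(k)$ in which consecutive words satisfy $\perp$. In particular, $X_{\{11\}}\cap X_{\{u\}}$ and $X_{\{11\}}\cap X_{\{v\}}$ are conjugate.
\end{thm}

\begin{proof}
The second assertion follows from the first by Proposition~\ref{swap}. Reversal preserves $\perp$, so we may take $i=1$.

Let $\theta$ be the substitution $1\mapsto10$, $0\mapsto0$. Every word that avoids $11$ and ends with $0$ is $\theta(x)$ for a unique $x$. Suppose that $x$ and $y$ begin with $1$. A suffix of $\theta(x)$ that is a prefix of $\theta(y)$ begins with $1$, so it equals $\theta(t)$ for a suffix $t$ of $x$. The blocks $10$ and $0$ are determined by their first letters, so $t$ is a prefix of $y$. Conversely, each suffix of $x$ that is a prefix of $y$ gives such an overlap. Thus, among words beginning with $1$, both $\perp$ and triviality of self-overlap pass through $\theta$ in each direction.

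Call the length of $\theta(x)$ the \emph{weight} of $x$, so that each $1$ counts twice. The words excluded from $\G_1(k)$ are the images of the words $10^b$ and $1^a0$. It follows that $\G_1(k)=\theta(H)$, where $H$ is the set of words of weight $k$ in $\bigcup_n\C_1(n)$. We repeat the proof of Theorem~\ref{binary} in $H$.

Every word of $H$ has at least two $1$s and two $0$s, so $H\subset\{1100\}$ if $k\leq6$. For $k\geq7$, the word $z=1010^{k-5}$ lies in $H$, and Lemma~\ref{runs} gives $z\perp p$ for every step word $p$. If $x\in H$ is not a step word, then the weights of the same four runs as before give $2r(x)+m(x)\leq k-3$. By Lemma~\ref{runs},
\[
x\ \perp\ 1^{r(x)+1}\,0^{k-2r(x)-2},
\]
which is a step word of weight $k$. So every word of $H$ is within two steps of $z$ inside $H$. Applying $\theta$ finishes the proof.
\end{proof}

\section{Patterns in higher dimensions}\label{section:higherd}

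Let $X\subset[q]^{\Z^d}$ be a shift space, and let $\B_S(X)$ be the set of restrictions of its points to $S$. Fix a finite nonempty set $U\subset\Z^d$ and patterns $u,v\in\B_U(X)$. We say that $u$ \emph{occurs at $i$} in $x$ if $x_{i+j}=u_j$ for all $j\in U$.

As in~\cite{CMRW26}, $u$ can be \emph{replaced} by $v$ if the following holds. Whenever $u$ occurs in $x\in X$ at every site of a set $I$, some $y\in X$ has $v$ at every site of $I$ and equals $x$ outside $I+U$. The patterns are \emph{mutually replaceable} if each can be replaced by the other.

In the full shift, copies of a pattern can be placed at all sites of $I$ exactly when every two of these copies are consistent. So $u$ and $v$ are mutually replaceable there if they have the same \emph{self-agreement set}, meaning the set of translations under which a pattern is consistent with itself.

For a finite set $S$ and $w\in\B_S(X)$, let $O_u(w)$ be the set of $i$ such that $i+U\subset S$ and $u$ occurs at $i$ in $w$. The case $T=\emptyset$ of the next statement is \cite[Theorem 5.4]{CMRW26}.

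\begin{thm}\label{counting}
Let $u$ and $v$ be mutually replaceable in $X$, and let $S\subset\Z^d$ be finite. For every $T\subset\Z^d$, equally many $w\in\B_S(X)$ satisfy $O_u(w)=T$ and $O_v(w)=T$. In particular, equally many avoid $u$ and avoid $v$.
\end{thm}

\begin{proof}
Both numbers vanish unless $T+U\subset S$, which holds for only finitely many $T$. If the statement is false, we can therefore choose a maximal $T$ for which it fails.

Writing $v$ at every site of $T$ maps $\{w\in\B_S(X):O_u(w)\supseteq T\}$ into $\{w\in\B_S(X):O_v(w)\supseteq T\}$: extend $w$ to a point of $X$, replace, and restrict to $S$. Writing $u$ at those sites is the inverse map, so the two sets have equal size. By maximality of $T$, the parts of these sets where the inclusion is strict also have equal size. Hence so do the remaining parts, a contradiction.
\end{proof}

The choice of a maximal $T$ is the usual uniqueness argument in M\"obius inversion, and takes the place of the inclusion-exclusion formula in~\cite{CMRW26}.

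\section{Discussion}\label{section:discussion}

\subsection{The length of the chain}
We have not tried to optimize the bound in Theorem~\ref{binary}, but for $k\geq5$ it cannot go below $4$. Take $u=110^{k-2}$ and $v=0001^{k-3}$, and let $\overline v=1110^{k-3}$ be the flip of $v$. Binary words with trivial self-overlap and different first letters always overlap, so a chain from $u$ to $v$ uses an odd number of flips. A chain of at most three words would then force $u=\overline v$ or $u\perp\overline v$. Neither holds, as $110^{k-3}$ is a prefix of $u$ and a proper suffix of $\overline v$.

\subsection{Words with non-trivial self-overlap}
All the intermediate words used above have trivial self-overlap, and the method does not reach beyond that class. In particular, it says nothing about the question in~\cite{CMRW26} of whether $X_{\{110110\}}$ and $X_{\{011011\}}$ are conjugate.

\end{document}
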